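\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\n}{\mathfrak n}
\newcommand{\wg}{\widehat\gamma}
\newcommand{\rss}{\rho^{ss}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Massey products and non-semisimple local systems]
{Massey products and non-semisimple local systems on K\"ahler manifolds}
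\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold, $\rho$ a finite-dimensional complex
representation of $\pi_1(X)$, and $\alpha\in H^1(X,\C)$. The Massey spectral
sequence of these data leads from $H^*(X,\rho)$ to the cohomology with
coefficients in a generic point of the curve $\rho\exp(t\alpha)$. Kohno and
Pajitnov proved that it degenerates at the second term if $\rho$ is
semisimple. We remove this hypothesis: if $\rho$ has Loewy length
$\ell\ge2$, then $d_r=0$ for all $r>2\ell-2$. The bound is optimal, and for
each $\ell$ and each dimension we determine exactly which differentials can
be non-zero in which degrees. We also compute the limit of the spectral
sequence, and hence the twisted Novikov Betti numbers, for every $\rho$.

In the opposite direction, we prove the conjecture of Kohno and Pajitnov that
formal solvmanifolds can have non-zero differentials of any order.
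\end{abstract}

\maketitle

\section{Introduction}

Fix a finite connected CW-complex $X$, a representation $\rho$ of $\pi_1(X)$
in a finite-dimensional complex vector space, and a class
$\alpha\in H^1(X,\C)$. The representations
$$
\gamma_t(g)=\exp\big(t\langle\alpha,g\rangle\big)\,\rho(g),\qquad t\in\C,
$$
form a curve through $\rho$. Outside a discrete set of values of $t$ their
Betti numbers are constant; we write $H^*(X,\gamma_{gen})$ and
$\beta^k(X,\gamma_{gen})$ for the generic cohomology and Betti numbers.
Developing an idea of S.~P.~Novikov \cite{Nov}, T.~Kohno and A.~Pajitnov
\cite{KP} constructed a spectral sequence
$$
E_1^*=H^*(X,\rho)\ \Longrightarrow\ H^*(X,\gamma_{gen}),
\qquad d_r:E_r^k\to E_r^{k+1}.
$$
Here $d_1$ is the multiplication $L_\alpha$ by $\alpha$, and $d_r(x)$ is the
Massey product $\langle\alpha,\dots,\alpha,x\rangle$ with $r$ entries $\alpha$.
They proved that $d_r=0$ for $r\ge2$ when $X$ is a compact K\"ahler manifold
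and $\rho$ is semisimple \cite[\S6]{KP}.

In this paper $\rho$ is arbitrary. Its {\it length} (or Loewy length) is the
least $\ell$ such that $\rho$ has a filtration by subrepresentations with
$\ell$ semisimple quotients. The sum of these quotients is the
semisimplification $\rss$. We prove that on every compact K\"ahler manifold
\begin{equation}\label{f:main}
d_r=0\qquad\text{for all}\quad r>\kappa(\ell):=\max(\ell,\,2\ell-2)
\end{equation}
(\S\ref{s:degen}, Theorem \ref{t:main}). The bound does not depend on $X$, on
$\alpha$, or on the rank of $\rho$. The case $\ell=1$ is the theorem of Kohno
and Pajitnov. If $\dim_\C X=n$, then in the two extreme degrees $k=0$ and
$k=2n-1$ the differential vanishes already for $r>\ell$.

There are no other restrictions in terms of $n$ and $\ell$. For all $n$ and
$\ell$ we construct a representation of length $\ell$ on a product of $n$
curves for which every differential not excluded above is non-zero
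(\S\ref{s:sharp}, Theorem \ref{t:sharp}). In particular $2\ell-2$ cannot be
replaced by $\ell$, the value suggested by a single Jordan block. Since
$\ell$ is at most the rank of $\rho$, \eqref{f:main} also gives a bound in
terms of the rank; we do not claim that this weaker bound is optimal.

We also compute the limit. There is a class $\epsilon\in H^1(X,\End\rss)$,
independent of $\alpha$, such that
\begin{equation}\label{f:limit}
H^*(X,\gamma_{gen})\approx H^*(\cH,\epsilon),
\qquad\text{where}\quad
\cH=\Ker L_\alpha/\im L_\alpha\ \text{ on }\ H^*(X,\rss).
\end{equation}
For real $\alpha$ this determines the twisted Novikov Betti numbers. For
integral $\alpha$, \eqref{f:main} is the optimal bound for the Jordan blocks of
twisted Alexander modules (Corollary \ref{c:jordan}).

The proof uses the K\"ahler identities twice. On differential forms they
reduce the problem to a finite-dimensional complex (\S\ref{s:model}). This
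step follows Goldman and Millson \cite{GM} and Simpson \cite[\S3]{Si}. By
itself it gives no bound, even for $\ell=3$ (Remark \ref{r:nobound}). We then
observe that multiplication by $\alpha$ and by a conjugate class again
satisfy K\"ahler identities, now on the cohomology. This makes the
differential of a second reduction independent of $t$, and \eqref{f:main}
follows by counting poles (\S\ref{s:alg}). Finite-dimensional K\"ahler
identities are familiar from the theory of Hodge--Lefschetz modules \cite{GN},
and the $dd^c$-argument that we imitate is that of \cite{DGMS}.

The degeneration theorems for K\"ahler manifolds known to us all assume
semisimplicity. For trivial coefficients see also Dimca and Papadima
\cite{DP}. The relation between the $d_r$ and Jordan blocks is due to
Pajitnov \cite{P1,P2}; Liu, Maxim and Wang \cite{LMW} treat arbitrary fields.
That the blocks have size one on a compact K\"ahler manifold was proved in
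\cite{P1} and by Budur, Liu and Wang \cite{BLW} for constant coefficients,
and in \cite[Theorem D]{P2} for semisimple ones. Corr\^ea, Koll\'ar,
Schreieder and Wang \cite[\S1]{CKSW} point out that a non-split extension on
an elliptic curve already behaves differently. For arbitrary $\rho$, Liu and
Suciu \cite{LS} study the first twisted Alexander polynomial of a K\"ahler
manifold.

Finally, the K\"ahler hypothesis cannot be weakened to formality, even for
$\rho$ of rank one. Kohno and Pajitnov conjectured that for every $r\ge2$ some
formal solvmanifold has $d_r\ne0$ for a character $\rho$ and a real class
$\alpha$ \cite[Conjecture 6.7]{KP}. Their evidence was a twisted triple Massey
product found by Kasuya \cite{Ka}. Formal surface bundles with $d_2\neq0$
appear in \cite{P1} and in recent work of Suciu \cite{Su}. We prove the
conjecture in \S\ref{s:solv}, Theorem \ref{t:solv}.

\section{The spectral sequence and the torsion of twisted cohomology}
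\label{s:ss}

Put $R=\C[[t]]$ and $K=\C((t))$. Regarding $t$ as a formal variable turns
$\gamma_t$ into a representation $\wg$ over $R$. The spectral sequence of
\cite[\S4]{KP} comes from the exact couple formed by the long exact sequence
$$
\cdots\to H^k(X,\wg)\xrightarrow{\ t\ }H^k(X,\wg)\to H^k(X,\rho)\to
H^{k+1}(X,\wg)\to\cdots,
$$
and $\beta^k(X,\gamma_{gen})$ is the rank of the $R$-module $H^k(X,\wg)$.

Suppose that $X$ is a manifold, $(V,\nabla)$ is the flat bundle of $\rho$, and
$\xi$ is a closed form representing $\alpha$. By \cite[Theorem 5.1 and its
proof]{KP}, the $R$-module $H^*(X,\wg)$ is the cohomology of
\begin{equation}\label{f:derham}
\big(A^*(X,V)[[t]],\ \nabla+t\xi\big).
\end{equation}
(Other conventions for the monodromy replace $t$ by $-t$, which affects
nothing below.) The following standard lemma reduces all our statements to
statements about this module.

\begin{lemm}\label{l:torsion}
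For $r\ge1$ the differential $d_r:E_r^k\to E_r^{k+1}$ is non-zero if and only
if $H^{k+1}(X,\wg)$ has a direct summand $R/t^r$.
\end{lemm}

\begin{proof}
The cellular cochain complex of $\wg$ is a finite free complex over the
discrete valuation ring $R$. It is therefore a direct sum of complexes $R$ and
$R\xrightarrow{t^r}R$ with $r\ge0$. The former carry no differentials. The
latter is contractible if $r=0$. If $r\geq1$ it contributes two lines to each
of $E_1,\dots,E_r$, and $d_r$ maps the first isomorphically to the second.
\end{proof}

\section{Formal deformations of filtered K\"ahler complexes}
\label{s:alg}

This section is linear algebra.

\begin{defi}\label{d:kc}
A {\it filtered K\"ahler complex of length $\ell$} is a finite-dimensional
graded Hermitian space $\HH$, written as an orthogonal sum
$\HH_1\oplus\dots\oplus\HH_\ell$ of graded subspaces, together with operators
$a,b,e$ of degree $1$ such that:
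\begin{enumerate}
\item $a,b,e$ have square zero and anticommute pairwise;
\item $a$ and $b$ preserve each $\HH_j$, and
$e(\HH_j)\subset\bigoplus_{i<j}\HH_i$;
\item $a^*=[\Lambda,b]$ and $b^*=-[\Lambda,a]$ for some operator $\Lambda$ on
$\HH$.
\end{enumerate}
Its {\it deformation} is the complex $\HH[[t]]$ with the differential
$D_t=ta+e$.
\end{defi}

Put $\Box=aa^*+a^*a$ and $\cH=\Ker\Box\approx\Ker a/\im a$. Let $p$ be the
orthogonal projection to $\cH$. Let $G$ be equal to $\Box^{-1}$ on $\cH^\perp$
and to zero on $\cH$, and put $h=a^*G$. Then $h$ preserves each $\HH_j$, and
\begin{equation}\label{f:contr}
ah+ha=1-p,\qquad h^2=hp=ph=pa=0 .
\end{equation}
The operator $\bar e=pe|_\cH$ is the differential induced by $e$ on
$\Ker a/\im a$.

\begin{lemm}\label{l:key}
For every $j\ge1$ the operator $pe(he)^j$ vanishes on $\cH$.
\end{lemm}

\begin{proof}
Conditions (1) and (3) give $a^*b+ba^*=0$ and
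$$
aa^*+a^*a=a\Lambda b-b\Lambda a-ab\Lambda-\Lambda ab=bb^*+b^*b .
$$
So $\Box$ is also the Laplacian of $b$. It follows that $G$ commutes with $b$,
and
$$
hb=-bh,\qquad pb=bp=0,\qquad \Ker b=\cH\oplus\im b .
$$
Let $x\in\cH$. Then $bex=-ebx=0$, so $ex\in\cH\oplus\im b$, and therefore
$hex\in\im b$. The subspace $\im b$ is stable under $e$ and $h$, and $p$
annihilates it.
\end{proof}

\begin{theo}\label{t:alg}
Let $\HH$ be a filtered K\"ahler complex of length $\ell$.
\begin{enumerate}
\item The rank of $H^k(\HH[[t]],D_t)$ equals $\dim H^k(\cH,\bar e)$.
\item The torsion of $H^{k+1}(\HH[[t]],D_t)$ is annihilated by
$t^{\kappa(\ell)}$. If $\bar e$ vanishes on $\cH^k$, it is annihilated by
$t^\ell$.
\end{enumerate}
\end{theo}

\begin{proof}
Extend the scalars to $K$ and put $g=t^{-1}h$. By condition (2) we have
$(ge)^\ell=(eg)^\ell=0$. We use the operators of the homological perturbation
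lemma (see, e.g., \cite{Cr}):
$$
I=(1+ge)^{-1}\big|_{\cH\otimes K},\qquad \Pi=p(1+eg)^{-1},\qquad
\Theta=g(1+eg)^{-1}=(1+ge)^{-1}g .
$$
The inverses are geometric series with $\ell$ terms. Hence $I$ and $\Pi$ have
poles of order at most $\ell-1$ at $t=0$, and $\Theta$ has a pole of order at
most $\ell$.

Since $eD_t+D_te=0$ and $e^2=0$, we get from \eqref{f:contr}
\begin{align*}
(1+ge)(D_t\Theta+\Theta D_t)(1+eg)&=D_tg+gD_t\\
&=1-p+eg+ge=(1+ge)(1+eg)-p .
\end{align*}
In other words,
\begin{equation}\label{f:homotopy}
1-I\Pi=D_t\Theta+\Theta D_t .
\end{equation}
By \eqref{f:contr} we also have $\Pi I=pI=1$. The operator $I\Pi$ commutes with
$D_t$, so $\delta=\Pi D_tI$ satisfies $D_tI=I\delta$ and $\Pi D_t=\delta\Pi$.
Applying $p$ to the first of these equalities and using Lemma \ref{l:key},
we find
$$
\delta=peI=\sum_{j\ge0}(-t)^{-j}\,pe(he)^j\big|_{\cH\otimes K}=\bar e .
$$
Thus $I$ and $\Pi$ are inverse homotopy equivalences between
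$(\HH\otimes K,D_t)$ and $(\cH\otimes K,\bar e)$. This proves (1).

Let $c\in\HH^{k+1}[[t]]$ be a cocycle whose class is torsion. Then $c$ is exact
over $K$, so $\Pi c\in\bar e(\cH^k\otimes K)$. Since $\bar e$ does not depend
on $t$, every Laurent coefficient of $\Pi c$ lies in $\bar e(\cH^k)$. Solving
coefficient by coefficient, we obtain
$$
\Pi c=\bar e\,u\qquad\text{with}\quad u\in t^{1-\ell}\,\cH^k[[t]] .
$$
Now \eqref{f:homotopy} gives $c=D_t(\Theta c+Iu)$. The pole of $\Theta c$ has
order at most $\ell$, and that of $Iu$ has order at most $2\ell-2$. So
$t^{\kappa(\ell)}c$ is exact in $\HH[[t]]$. If $\bar e(\cH^k)=0$, we can take
$u=0$.
\end{proof}

\begin{rema}\label{r:nobound}
Without the operator $b$ there is no bound. Take basis vectors
$x_i\in\HH_2$, $z_i\in\HH_3$ of degree $0$ and $u_i\in\HH_2$, $w_i\in\HH_1$ of
degree $1$, where $1\le i\le m$. Put
$$
ax_i=u_i,\qquad az_i=0,\qquad ex_i=w_i,\qquad ez_i=w_i+u_{i-1}\quad(u_0=0).
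$$
Then $\ell=3$, and the cokernel of $ta+e$ is $R/t^m$.
\end{rema}

\section{A finite-dimensional model for the twisted cohomology}
\label{s:model}

Let $X$ be a compact connected K\"ahler manifold, and let $\Lambda$ be the
adjoint of multiplication by the K\"ahler form. A semisimple flat bundle
$(W,D)$ on $X$ has a harmonic metric \cite{Co}, which determines a
decomposition $D=D'+D''$. We need the following facts from
\cite[\S\S1, 2]{Si}.

\begin{itemize}
\item[(H1)] $D'$ and $D''$ are anticommuting differentials on $A^*(X,W)$. They
satisfy the Leibniz rule with respect to $\partial$ and $\bar\partial$
respectively. They are compatible with direct sums, duals and tensor products.
\item[(H2)] The Laplacians of $D$, $D'$, $D''$ are proportional and commute
with $\Lambda$. Let $\HH\approx H^*(X,W)$ be their common kernel and $P$ the
orthogonal projection to $\HH$. Then $PD=PD'=0$ and
$\Ker D'=\HH\oplus\im D'$.
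\item[(H3)] A form which is $D'$-exact and $D''$-closed lies in $\im D'D''$
\cite[Lemma 2.1]{Si}.
\item[(H4)] The inclusion $(\Ker D',D)\to(A^*(X,W),D)$ and the projection
$P:(\Ker D',D)\to(\HH,0)$ are quasi-isomorphisms \cite[Lemma 2.2]{Si}.
\end{itemize}

Let $\rho$ have length $\ell$. Its flat bundle $(V,\nabla)$ has a flat
filtration $0=V_0\subset\dots\subset V_\ell=V$ with semisimple quotients
$W_j=V_j/V_{j-1}$. Choose a harmonic metric on each $W_j$, and let $(W,D)$ be
their orthogonal sum. This is the flat bundle of $\rss$. Put
$$
\n_q=\bigoplus_{j}\Hom(W_{j+q},W_j),\qquad \n=\bigoplus_{q\ge1}\n_q\subset\End W .
$$
A smooth splitting of the filtration identifies $V$ with $W$, and $\nabla$ with
$D+\eta$, where
$$
\eta=\eta_1+\dots+\eta_{\ell-1},\qquad \eta_q\in A^1(X,\n_q),\qquad
D\eta+\eta\wedge\eta=0 .
$$
The next lemma is the gauge fixing of \cite{GM} and \cite[\S3]{Si}, in the form
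that we need.

\begin{lemm}\label{l:gauge}
The splitting can be chosen so that $D'\eta=0$.
\end{lemm}

\begin{proof}
Suppose that $D'\eta_i=0$ for all $i<q$. Then
$D\eta_q=-\sum_{0<i<q}\eta_i\wedge\eta_{q-i}$ is $D'$-closed, so
$D''D'\eta_q=-D'D\eta_q=0$. By (H3), applied to $\n_q$, there is
$f\in A^0(X,\n_q)$ with $D'\eta_q=-D'D''f=-D'Df$. Change the splitting by the
automorphism $1+f$. The new connection $(1+f)^{-1}(D+\eta)(1+f)$ has the same
components $\eta_i$ for $i<q$, and its component of index $q$ is
$\eta_q+Df$, which is $D'$-closed. We conclude by induction on $q$.
\end{proof}

Fix such a splitting; it does not involve $\alpha$. The harmonic representative
of $\alpha$ has the form $\xi=\theta_1+\bar\theta_2$ with $\theta_1,\theta_2$
holomorphic. Put $\xi'=\sqrt{-1}\,(\theta_2-\bar\theta_1)$. Define operators
on the space $\HH$ of harmonic $W$-valued forms by
$$
ax=P(\xi\wedge x),\qquad bx=P(\xi'\wedge x),\qquad ex=P(\eta\wedge x).
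$$
Let $\HH_j$ be the space of harmonic forms with values in $W_j$.

\begin{prop}\label{p:model}
These data form a filtered K\"ahler complex of length $\ell$, and there is an
isomorphism of $R$-modules
$$
H^*(X,\wg)\approx H^*\big(\HH[[t]],\,ta+e\big).
$$
Under the identification $\HH\approx H^*(X,\rss)$, the operator $a$ is
$L_\alpha$, and $e$ is multiplication by a class
$\epsilon\in H^1(X,\End\rss)$ independent of $\alpha$.
\end{prop}

\begin{proof}
For a $D'$-closed form $\phi$ with values in $\End W$, put
$m_\phi x=P(\phi\wedge x)$ for $x\in\HH$. The forms $\xi$, $\xi'$, $\eta$ are of
this kind. Multiplication by $\phi$ preserves $\Ker D'$ and $\im D'$, so by (H2)
\begin{equation}\label{f:mult}
P(\phi\wedge x)=m_\phi Px\qquad\text{for all }x\in\Ker D' .
\end{equation}
In particular $m_\phi m_\psi=m_{\phi\wedge\psi}$. Since $\xi$ and $\xi'$ are
scalar $1$-forms, $a^2=b^2=0$ and $a,b,e$ anticommute. Moreover
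$e^2x=-P(D\eta\wedge x)=-PD(\eta\wedge x)=0$ for $x\in\HH$. This is condition
(1) of Definition \ref{d:kc}, and condition (2) is clear.

For a form $\theta$ of type $(1,0)$ we have the pointwise identities
$$
(\theta\wedge)^*=-\sqrt{-1}\,[\Lambda,\bar\theta\wedge],\qquad
(\bar\theta\wedge)^*=\sqrt{-1}\,[\Lambda,\theta\wedge],
$$
which are the symbols of the usual K\"ahler identities. They give
$(\xi\wedge)^*=[\Lambda,\xi'\wedge]$ and $(\xi'\wedge)^*=-[\Lambda,\xi\wedge]$.
The projection $P$ is self-adjoint and commutes with $\Lambda$. Multiplying
these equalities by $P$ on both sides, we obtain condition (3).

The operator $\nabla_t=D+\eta+t\xi$ anticommutes with $D'$. Together with
\eqref{f:mult} this gives chain maps
$$
\big(A^*(X,W)[[t]],\nabla_t\big)\longleftarrow
\big((\Ker D')[[t]],\nabla_t\big)\xrightarrow{\ P\ }
\big(\HH[[t]],ta+e\big).
$$
The complex on the left is \eqref{f:derham}. Reduce the three complexes modulo
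$t$ and filter them by the subbundles $W_1\oplus\dots\oplus W_j$. The form
$\eta$ acts by zero on the graded quotients, so the maps induced there are the
quasi-isomorphisms (H4). Hence the cones of our two maps are acyclic modulo
$t$. Each cone is a complex of formal power series, so it is acyclic by
successive approximation in the powers of $t$.

Finally, write $\eta=\eta_0+D'f$ with $\eta_0$ harmonic. For $x\in\HH$ we have
$D'f\wedge x=D'(fx)$, so $e=m_{\eta_0}$. The forms $\xi$ and $\eta_0$ are
$D$-closed. Therefore $a$ and $e$ are the cup products with $\alpha$ and with
$\epsilon=[\eta_0]$.
\end{proof}

\section{Degeneration on K\"ahler manifolds}
\label{s:degen}

We write $\gamma^{ss}_t$ for the deformation of $\rss$ in the direction
$\alpha$.

\begin{theo}\label{t:main}
Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$, let
$\rho$ be a representation of $\pi_1(X)$ of length $\ell$, and let
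$\alpha\in H^1(X,\C)$.
\begin{enumerate}
\item We have $d_r=0$ for $r>\kappa(\ell)$. Thus for $\ell\ge2$ the spectral
sequence degenerates at the term $E_{2\ell-1}$.
\item The differential $d_r:E_r^k\to E_r^{k+1}$ vanishes for $r>\ell$ if $k=0$
or $k=2n-1$. The same holds for any $k$ such that
$\beta^j(X,\gamma_{gen})=\beta^j(X,\gamma^{ss}_{gen})$ for $j=k$ or for
$j=k+1$.
\item Let $\cH$ be the cohomology of $H^*(X,\rss)$ with respect to $L_\alpha$.
Multiplication by the class $\epsilon$ of Proposition \ref{p:model} induces a
differential on $\cH$, and
$$
\dim E_\infty^k=\beta^k(X,\gamma_{gen})=\dim H^k(\cH,\epsilon).
$$
\end{enumerate}
\end{theo}

\begin{proof}
Points (1) and (3) follow from Proposition \ref{p:model}, Theorem \ref{t:alg}
and Lemma \ref{l:torsion}. For (2) it suffices to check that
$\bar e:\cH^k\to\cH^{k+1}$ is zero. Point (3), applied to $\rss$, gives
$\beta^j(X,\gamma^{ss}_{gen})=\dim\cH^j$. So the equality of the two Betti
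numbers in degree $j$ means that $\bar e$ vanishes on $\cH^{j-1}$ and on
$\cH^j$.

It remains to treat $k=0$ and $k=2n-1$. We can assume $\alpha\ne0$, since
otherwise all differentials vanish. Only the trivial summands of $\rss$
contribute to $H^0(X,\rss)$ and $H^{2n}(X,\rss)$. For trivial coefficients
$L_\alpha$ is injective on $H^0$, and by Poincar\'e duality it maps onto
$H^{2n}$. Hence $\cH^0=\cH^{2n}=0$.
\end{proof}

For real $\alpha$ the twisted Novikov Betti numbers
$\widehat b^{\,k}_\rho(X,\alpha)$ are equal to $\beta^k(X,\gamma_{gen})$ by
\cite[\S\S8, 9]{KP}. This gives the first corollary.

\begin{coro}
For every representation $\rho$ and every $\alpha\in H^1(X,\R)$ we have
$\widehat b^{\,k}_\rho(X,\alpha)=\dim H^k(\cH,\epsilon)$. \qed
\end{coro}

Now let $\alpha\in H^1(X,\Z)$. The cohomology of $X$ with coefficients in the
representation $g\mapsto u^{\langle\alpha,g\rangle}\rho(g)$ is a finitely
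generated $\C[u,u^{-1}]$-module, the twisted Alexander module. Denote by
$\mathcal T(\rho)$ its torsion submodule, summed over all degrees.

\begin{coro}\label{c:jordan}
All Jordan blocks of $u$ on $\mathcal T(\rho)$ have size at most
$\kappa(\ell)$. Every eigenvalue of $u$ on $\mathcal T(\rho)$ is also an
eigenvalue on $\mathcal T(\rss)$.
\end{coro}

\begin{proof}
Let $\lambda\in\C^*$. The substitution $u=\lambda\exp t$ identifies the
completion of the Alexander module at $u=\lambda$ with the module $H^*(X,\wg)$
of the representation $\lambda^\alpha\rho$, which again has length $\ell$.
Blocks of size $r$ with eigenvalue $\lambda$ correspond to summands $R/t^r$.
This proves the first assertion.

Suppose that $\lambda$ is not an eigenvalue on $\mathcal T(\rss)$. Then
$L_\alpha=d_1$ vanishes on $H^*(X,\lambda^\alpha\rss)$. The model of
Proposition \ref{p:model} for $\lambda^\alpha\rho$ is then $(\HH[[t]],e)$, and
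its cohomology is free.
\end{proof}

\begin{coro}
The bound \eqref{f:main} holds for every closed connected oriented manifold $M$
which receives a map of non-zero degree from a compact K\"ahler manifold. In
particular it holds for compact complex manifolds bimeromorphic to K\"ahler
manifolds.
\end{coro}

\begin{proof}
Let $f:X\to M$ be such a map, with $X$ connected. Poincar\'e duality gives an
$R$-linear transfer $f_!$ with $f_!f^*=\deg f$. So $H^*(M,\wg)$ is a direct
summand of $H^*(X,f^*\wg)$. The image of $\pi_1(X)$ has finite index in
$\pi_1(M)$, and a semisimple complex representation remains semisimple on a
subgroup of finite index. Hence $f^*\rho$ has length at most $\ell$, and
Theorem \ref{t:main} applies.
\end{proof}

\section{Products of curves and optimality of the bounds}
\label{s:sharp}

Let $C$ be a curve of genus two and $E$ an elliptic curve. Write
$$
\pi_1(C)=\big\langle g_1,g_2,g_3,g_4\ \big|\ [g_1,g_2][g_3,g_4]\big\rangle .
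$$
Let $\alpha\in H^1(C,\Z)$ take the value $1$ on $g_1$ and $0$ on $g_2,g_3,g_4$.
We keep the same letter for its pull-back to a product.

\begin{theo}\label{t:sharp}
Let $n,\ell\ge1$ and $X=C\times E^{n-1}$. There is a representation of
$\pi_1(X)$ of length $\ell$, by unipotent integer matrices, such that
$d_r:E_r^k\to E_r^{k+1}$ is non-zero whenever
$$
0\le k\le 2n-1,\ \ 1\le r\le\ell\qquad\text{or}\qquad
1\le k\le2n-2,\ \ 1\le r\le2\ell-2 .
$$
\end{theo}

\begin{proof}
The spectral sequence is additive in $\rho$, and the length of a direct sum is
the maximum of the lengths. So we can treat each $r$ separately, using
representations of length at most $\ell$. We take representations which
restrict to $\pi_1(C)$ as
$$
\rho(g_1)=1+N,\qquad \rho(g_2)=1,\qquad \rho(g_3)=1+S,\qquad \rho(g_4)=1+T,
$$
where $N,S,T$ are nilpotent operators on a space $V$ and $ST=TS=0$. Put
$$
\tau=\exp t-1,\qquad U=\wg(g_1)-1=\tau+(1+\tau)N .
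$$
By the Fox calculus the cochain complex of $C$ with coefficients in $\wg$ is
$$
V[[t]]\xrightarrow{\ \delta_0\ }V[[t]]^4\xrightarrow{\ \delta_1\ }V[[t]],
$$
where $\delta_0y=(Uy,0,Sy,Ty)$ and
$\delta_1(x_1,x_2,x_3,x_4)=Ux_2-Tx_3+Sx_4$.

\smallskip
{\it The case $r\le\ell$.}
Let $N$ be a nilpotent Jordan block of size $r$, and let $S=T=0$. This
representation has length $r$. The operator $U$ has determinant $\tau^r$, and
it has corank one modulo $t$. So its cokernel is $R/t^r$. This cokernel is a
direct summand of both $H^1(C,\wg)$ and $H^2(C,\wg)$. Pull $\rho$ back to $X$.
By the K\"unneth formula $R/t^r$ is a summand of $H^j(X,\wg)$ for
$1\le j\le2n$, and Lemma \ref{l:torsion} applies.

\smallskip
{\it The case $\ell<r\le2\ell-2$ and $n\ge2$.}
Write $r=\mu+\nu$ with $1\le\mu,\nu\le\ell-1$. Let $V$ have the basis
$u_1,\dots,u_\mu,s,w,v_1,\dots,v_\nu$. Define $N,S,T,Z$ by the diagram
$$
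u_\mu\xrightarrow{N}\cdots\xrightarrow{N}u_1\xrightarrow{S}s
\xleftarrow{Z}w\xrightarrow{T}v_\nu\xrightarrow{N}\cdots\xrightarrow{N}v_1 ,
$$
all other images of basis vectors being zero. Then $ST=TS=0$, and the product
of $Z$ with any of the four operators, in either order, is zero. Sending the
generator of $\pi_1(S^1)$ to $1+Z$ therefore extends $\rho$ to
$\pi_1(C\times S^1)$. Any product of $\ell$ of the four operators vanishes, so
$\rho$ is unipotent of length at most $\ell$.

The cochain complex of $C\times S^1$ is the cone of $Z$ on that of $C$. A
$1$-cochain is a pair $(x,y)\in V[[t]]^4\oplus V[[t]]$, and its coboundary is
$(\delta_1x;\,Zx-\delta_0y)$, that is,
\begin{equation}\label{f:cob}
\big(Ux_2-Tx_3+Sx_4\,;\ Zx_1-Uy,\ Zx_2,\ Zx_3-Sy,\ Zx_4-Ty\big).
\end{equation}
The $2$-cochain $c=(0;u_\mu,0,0,0)$ is a cocycle, since
$\delta_1(u_\mu,0,0,0)=0$. We claim that
\begin{equation}\label{f:claim}
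t^r[c]=0,\qquad t^{r-1}[c]\notin t^rH^2(C\times S^1,\wg).
\end{equation}

The operator $U$ is block diagonal with respect to the span of the $u_i$, the
span of the $v_j$, and the lines through $s$ and $w$. Over $K$ we have
$U^{-1}=\sum_{j\ge0}(-1-\tau)^j\tau^{-j-1}N^j$. So $U^{-1}$ has a pole of order
$\mu$ on the $u$-block, and the $u_1$-coordinate of $U^{-1}u_\mu$ has a pole of
order exactly $\mu$. The same holds on the $v$-block with $\nu$ in place of
$\mu$.

Put $y=-t^rU^{-1}u_\mu$, and let $f\in t^\nu R$ be its $u_1$-coordinate. Put
$$
x_1=x_4=0,\qquad x_2=fU^{-1}v_\nu,\qquad x_3=fw .
$$
These vectors have no poles, and \eqref{f:cob} equals $t^rc$. This is the first
half of \eqref{f:claim}.

For the second half, suppose that \eqref{f:cob} is congruent to $t^{r-1}c$
modulo $t^r$ for some cochain $(x,y)$ over $R$. The $u$-block of the second
entry shows that the $u_1$-coordinate of $y$ has $t$-adic order exactly
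$r-1-\mu=\nu-1$. The $s$-coordinate of the fourth entry shows that the
$w$-coordinate $f$ of $x_3$ also has order $\nu-1$. By the first entry, the
$v$-block of $Ux_2$ is congruent to $fv_\nu$ modulo $t^r$. Hence the
$v_1$-coordinate of $x_2$ has order $-1$, a contradiction.

A finitely generated $R$-module with an element satisfying \eqref{f:claim} has
a summand $R/t^r$. Indeed, $t^{r-1}$ kills the shorter cyclic summands, while
in longer or free ones every element killed by $t^r$ is divisible by $t$.
Finally, $X$ is diffeomorphic to $(C\times S^1)\times(S^1)^{2n-3}$. After
pull-back to $X$ the summand $R/t^r$ occurs in $H^j(X,\wg)$ for
$2\le j\le2n-1$. Lemma \ref{l:torsion} completes the proof.
\end{proof}

The class $\alpha$ is integral, so the bound of Corollary \ref{c:jordan} is
optimal as well.

\section{Formal solvmanifolds}
\label{s:solv}

The next theorem proves Conjecture 6.7 of \cite{KP}.

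\begin{theo}\label{t:solv}
For every $m\ge1$ there is a simply connected completely solvable Lie group $G$
of dimension $4m+1$, with a lattice $\Gamma$, such that
$M=\Gamma\backslash G$ has the following properties.
\begin{enumerate}
\item $M$ is formal.
\item There are a class $\alpha\in H^1(M,\Z)$ and a character
$\rho:\pi_1(M)\to\R_{>0}$ such that $d_r\ne0$ for all $1\le r\le m+1$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\mathsf H=\R^2\times\R$ be the Heisenberg group, with the product
$$
(v,z)(v',z')=\big(v+v',\,z+z'+\det(v,v')\big).
$$
The matrix $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has
eigenvalues $\exp(\pm\lambda)$ with $\lambda>0$. Let $s\in\R$ act on the $i$-th
factor of $(\mathsf H\times\R)^m$ by
$$
(v,z,y)\mapsto\big(A^{2^is}v,\ z+sy,\ y\big),
$$
and put $G=\R\ltimes(\mathsf H\times\R)^m$. The points with integer coordinates
form a lattice $\Gamma$. The manifold $M$ fibres over the circle, with fibre a
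nilmanifold $F$.

Put $\alpha=ds$ and $\lambda_i=2^i\lambda$. Diagonalizing $A$ and rescaling, we
obtain a basis $\alpha,x_i,x_i',y_i,z_i$ of the left-invariant $1$-forms such
that
$$
dx_i=\lambda_i\alpha x_i,\qquad dx_i'=-\lambda_i\alpha x_i',\qquad dy_i=0,
\qquad dz_i=x_ix_i'+\alpha y_i .
$$
By Nomizu's theorem \cite{No}, $H^*(F)$ is the cohomology of the invariant
forms on $F$. It is the tensor product over $i$ of the spaces
$$
\big\langle 1,\ x_i,\ x_i',\ x_iz_i,\ x_i'z_i,\ x_ix_i'z_i\big\rangle\otimes
\langle1,y_i\rangle .
$$
Up to inversion the monodromy is $\varphi=\exp\theta$, where $\theta$ is the
derivation
$$
\theta x_i=\lambda_ix_i,\qquad\theta x_i'=-\lambda_ix_i',\qquad
\theta z_i=y_i,\qquad\theta y_i=0 .
$$
On the $i$-th tensor factor $\theta$ has the eigenvalues $0$ and
$\pm\lambda_i$. The generalized eigenspace of $0$ is spanned by
$1,\ y_i,\ x_ix_i'z_i,\ x_ix_i'z_iy_i$. The operator $\theta$ vanishes on it,
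because $\theta(x_ix_i'z_i)=x_ix_i'y_i=d(z_iy_i)$ on $F$. The generalized
eigenspace of $\lambda_i$ is the sum of the invariant subspaces
\begin{equation}\label{f:blocks}
\langle x_i\rangle\oplus\langle x_iz_i,\,x_iy_i\rangle\oplus\langle x_iz_iy_i\rangle ,
\end{equation}
and the middle one is a Jordan block of size two. The same holds for
$-\lambda_i$, with $x_i'$ in place of $x_i$.

\smallskip
(1) A sum $\sum\varepsilon_i\lambda_i$ with $\varepsilon_i\in\{0,\pm1\}$ is zero
only if all $\varepsilon_i$ are zero. So the generalized eigenspace of
$\varphi$ for the eigenvalue $1$ is the exterior algebra $B$ on the classes
$y_i$ and $x_ix_i'z_i$, and $\varphi$ is the identity on $B$. The Wang sequence
becomes
$$
0\to B^{k-1}\to H^k(M)\to B^k\to0 .
$$
Its first map sends the restriction of a class $\omega\in H^{k-1}(M)$ to
$\pm\alpha\omega$. Consider the $3$-forms
$$
\zeta_i=z_i\,(x_ix_i'-\alpha y_i).
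$$
They are closed, since
$d\zeta_i=(x_ix_i'+\alpha y_i)(x_ix_i'-\alpha y_i)=0$, and they restrict to
$x_ix_i'z_i$ on $F$. By the Wang sequence, the square-free monomials in
$\alpha,y_i,\zeta_i$ give a basis of $H^*(M)$. All these forms have odd degree.
They therefore define a homomorphism of differential graded algebras
$$
\Big(\bigwedge(\alpha,y_1,\dots,y_m,\zeta_1,\dots,\zeta_m),\ 0\Big)
\longrightarrow A^*(M),
$$
and it is a quasi-isomorphism. Thus $M$ is formal.

\smallskip
(2) Put $\sigma=\sum\lambda_i$, and let $0\le j\le m$. Form the tensor product
of the middle summands of \eqref{f:blocks} for $i\le j$ and of the lines
$\langle x_i\rangle$ for $i>j$. It is a direct summand of the $\theta$-module
$H^{m+j}(F)$, on which $(\theta-\sigma)^j\ne0$ and $(\theta-\sigma)^{j+1}=0$.
Hence $\varphi$ has a Jordan block of size $j+1$ on $H^{m+j}(F)$ with
eigenvalue $\exp\sigma$. Using $x_i'$ we find such a block with eigenvalue
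$\exp(-\sigma)$ too, so the choice between $\varphi$ and $\varphi^{-1}$ does
not matter.

Put $\rho(g)=\exp(\sigma\langle\alpha,g\rangle)$. The operator
$\exp(\sigma+t)\varphi-1$ is injective on $H^*(F)\otimes R$. By the Wang
sequence with coefficients in $\wg$, the module $H^{k+1}(M,\wg)$ is its
cokernel on $H^k(F)\otimes R$ (compare \cite{P1}). A block of size $j+1$ with
eigenvalue $\exp(-\sigma)$ contributes a summand $R/t^{j+1}$. By Lemma
\ref{l:torsion}, $d_{j+1}\ne0$ for every $0\le j\le m$.
\end{proof}

\begin{rema}
For $m=1$ the group $G$ is among the five-dimensional groups whose lattices and
formality were studied by Bock \cite{Bo}. For general $m$ the proof shows that
$M$ has the real minimal model of $(S^1)^{m+1}\times(S^3)^m$.
\end{rema}

\end{document}
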